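\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}

\title{$K$-equivalence, Mukai lattices and\\ invariance of the Euler pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any $K$-equivalence of smooth projective varieties and any odd prime $p$, the graph closure can be corrected to an algebraic kernel which identifies the topological $K$-groups and their Euler pairings over $W(\overline{\mathbb F}_p)$. The same holds for cohomology and the Poincar\'e pairing.

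A sesquilinear version holds at every prime, including $2$, over any \'etale quadratic extension of $\Z_p$. The results are local in the coefficients and do not give an isomorphism of Chow motives.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Statement of main results}

Let $f:X\dashrightarrow X'$ be a birational map of smooth complex projective varieties of dimension $n$. Let $\phi:Y\to X$ and $\phi':Y\to X'$ be a smooth common resolution. Assume that $f$ is a \emph{$K$-equivalence}, that is, $K_{Y/X}=K_{Y/X'}$. Write $U$ for the largest open set on which $f$ is an isomorphism and $\bar\Gamma_f$ for the closure of the graph. The exceptional loci $Z=X\setminus U$ and $Z'=X'\setminus U$ have codimension at least two.

The \emph{Mukai lattice} of $X$ is the group $K(X)=K^0_{\tp}(X)\oplus K^{-1}_{\tp}(X)$, torsion included, with the Euler pairing
\[
\chi(a,b)=(X\to\mathrm{pt})_*(a^\vee\cdot b).
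\]
Here $a^\vee$ is the complex conjugate of $a$. On coherent sheaves, $\chi(a,b)=\sum(-1)^i\dim\mathrm{Ext}^i(a,b)$. We write $K_0$ for algebraic $K$-theory.

\begin{theorem}\label{t:K}
Let $f:X\dashrightarrow X'$ be a $K$-equivalence, $p$ an odd prime and $R=W(\overline{\mathbb F}_p)$. There is a kernel $\F\in K_0(X\times X')\otimes R$ with the following properties.
\begin{itemize}
\item[(i)] $\F-[\mathscr O_{\bar\Gamma_f}]$ is an $R$-linear combination of sheaves supported on $Z\times Z'$ or on proper closed subsets of $\bar\Gamma_f$.
\item[(ii)] $\F$ induces an isomorphism $K(X)\otimes R\cong K(X')\otimes R$, and $\chi(\F a,\F b)=\chi(a,b)$.
\item[(iii)] If $\alpha\in K_0(X)$ and $\alpha'\in K_0(X')$ satisfy $\phi^*\alpha=\phi'^*\alpha'$, then $\F(\alpha a)=\alpha'\F(a)$ for all $a\in K(X)\otimes R$.
\end{itemize}
\end{theorem}

There is no restriction on the dimension or on the singularities of $Z$ and $Z'$, and $X$ and $X'$ need not have a common contraction. The cohomological counterpart reads as follows.

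\begin{theorem}\label{t:H}
Under the same assumptions there is an $n$-cycle
\[
T=[\bar\Gamma_f]+\sum r_i[T_i],\qquad r_i\in R,\quad T_i\subset Z\times Z',
\]
which induces a graded isomorphism $H^*(X,R)\cong H^*(X',R)$. Its inverse is induced by the transpose of $T$. In particular $T$ is an isometry for the Poincar\'e pairing.
\end{theorem}

A weaker statement holds at every prime, with smaller coefficient rings.

\begin{theorem}\label{t:herm}
Let $f:X\dashrightarrow X'$ be a $K$-equivalence, $p$ any prime and $E$ an \'etale quadratic $\Z_p$-algebra. Extend $\chi$ sesquilinearly with respect to the conjugation of $E$. Then a kernel in $K_0(X\times X')\otimes E$ induces an isometry $K(X)\otimes E\cong K(X')\otimes E$.

In particular, for odd $p$ there is an isometry of orthogonal sums
\[
K(X)^{\oplus2}\otimes\Z_p\cong K(X')^{\oplus2}\otimes\Z_p
\]
given by algebraic kernels.
\end{theorem}

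These theorems fall short of the conjectures recalled below. The identities between correspondences are proved in topological $K$-theory and in cohomology, not modulo rational equivalence. We do not obtain Theorems~\ref{t:K} and~\ref{t:H} at $p=2$, nor with coefficients in $\Z_p$ or $\Z$.

\subsection{Motivations}

\subsubsection*{Correspondences under $K$-equivalence}
Wang \cite{Wang} conjectured that the graph closure of a $K$-equivalence can be corrected by degenerate correspondences to an isomorphism of Chow motives. Lee, Lin and Wang \cite{LLW} proved this for ordinary flops and for Mukai flops. For ordinary flops no correction is needed and the Poincar\'e pairing is preserved. Theorem~\ref{t:H} gives a correspondence of the predicted shape, preserving the pairing, for every $K$-equivalence. The price is the passage to cohomology and the extension of coefficients.

The earlier general results concern cohomology without its pairing. Betti numbers were treated by Batyrev and Wang, and Hodge numbers by Kontsevich and Denef--Loeser; see \cite{Wang} for these and for rational Hodge structures. Integral cohomology groups were treated by Satriano and Sundbo \cite{SS}.

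\subsubsection*{Derived categories}
The DK conjecture of Bondal--Orlov and Kawamata \cite{Kaw} predicts a derived equivalence for each $K$-equivalence, and a fully faithful functor for each $K$-inequality. A derived equivalence would give an algebraic isometry of Mukai lattices over $\Z$.

N.~Zhang and S.~Zhang \cite{ZZ} recently disproved the prediction for inequalities by means of congruences satisfied by the Euler pairing. This raises the question of how far the local arithmetic of that pairing can distinguish $K$-equivalent varieties. By Theorem~\ref{t:K}, any difference at an odd prime disappears after an unramified extension.

\subsubsection*{Integral structures in quantum cohomology}
Iritani \cite{Iri} uses $K$-theory to define a lattice of flat sections of the quantum connection. The flat pairing becomes $\chi$, and the large radius monodromies become tensor products with line bundles. His refinement of the quantum invariance conjecture therefore requires an isometry of lattices which commutes with the line bundles common to both models. Theorem~\ref{t:K} verifies this consequence over $R$. We do not claim that $\F$ is the map given by analytic continuation.

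\subsection{Contents of the paper}

In \S\ref{s:fact} we choose a factorization of $f$ along which discrepancies and common classes are well defined.

In \S\ref{s:corr} we construct an invertible correspondence with the required support. The passage from weak factorization to a change of variable formula follows \cite[\S3.3]{Wang}. We carry it out in a category which records supports and the action of the common classes, and then cancel by the Krull--Schmidt theorem. Related uses of split Grothendieck groups appear in \cite{Ef} and \cite{SS}.

In \S\ref{s:pair} this correspondence is corrected to an isometry. The blow-up formula is only semiorthogonal for the Euler pairing, so we do not follow the pairing through the factorization. We follow the canonical bundle of $X$ instead. A kernel commuting with the canonical bundles has equal left and right adjoints. Taking adjoints is then an involution, and a polar decomposition finishes the proof. This last step is standard in the theory of hermitian forms in additive categories (cf.\ \cite{QSS}).

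\section{Factorization of a $K$-equivalence}\label{s:fact}

\subsection{Admissible blow-ups}

A \emph{model} is a smooth projective variety $V$ containing $U$ as a dense open set, subject to two conditions:
\begin{itemize}
\item the identity of $U$ extends to a morphism $V\to X$ or to a morphism $V\to X'$;
\item the divisorial components $D_i$ of $V\setminus U$ form a simple normal crossing divisor $D$.
\end{itemize}
Define positive integers $A_i$ by writing the relative canonical divisor of the morphism as $\sum(A_i-1)D_i$. If both morphisms exist, they give the same $A_i$ by $K$-equivalence. The varieties $X$ and $X'$ are models with $D=0$.

A blow-up $V'\to V$ of models is \emph{admissible} if its center is smooth, connected, disjoint from $U$, and has normal crossings with $D$.

\begin{proposition}\label{p:chain}
$X$ and $X'$ are joined by a chain of admissible blow-ups and their inverses.
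\end{proposition}

\begin{proof}
Apply Hironaka's principalization to the ideal of $Z$. This gives a composite of admissible blow-ups $Y_1\to X$ such that $Y_1\setminus U$ is a simple normal crossing divisor. Construct $Y_2\to X'$ in the same way.

The weak factorization theorem \cite[Theorems 0.1.1 and 0.3.1]{AKMW} joins $Y_1$ to $Y_2$ by blow-ups and blow-downs with smooth connected centers disjoint from $U$. Every variety in the chain has a projective morphism to $Y_1$ or to $Y_2$. The complement of $U$ in it is a simple normal crossing divisor, and the centers have normal crossings with this divisor. Thus all the varieties are models and all the steps are admissible.
\end{proof}

\subsection{Common classes}

Let
\[
\Theta=\{(\alpha,\alpha')\in K_0(X)\times K_0(X')\mid\phi^*\alpha=\phi'^*\alpha'\}.
\]
Pull-back by a birational morphism of smooth projective varieties is injective on $K_0$, so $\Theta$ does not depend on $Y$. It is a ring, it is stable under duals, and it contains $(\omega_X,\omega_{X'})$.

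Every model $V$ receives a homomorphism $\rho_V:\Theta\to K_0(V)$ by pull-back from $X$ or from $X'$. The two choices agree when both are available. These homomorphisms are compatible with admissible blow-ups. Smooth subvarieties of a model receive such a homomorphism by restriction.

\section{Correspondences with support}\label{s:corr}

In this section $p$ is any prime and $R$ is $\Z_p$ or $W(\overline{\mathbb F}_p)$.

\subsection{Two categories}

Consider smooth projective varieties $V$ of two kinds. Those of the first kind are the models, for which we put $\partial V=V\setminus U$. Those of the second kind are arbitrary connected varieties equipped with a ring homomorphism $\rho_V:\Theta\to K_0(V)$; for them we put $\partial V=V$. Set
\[
\Sigma(V,W)=(\partial V\times\partial W)\cup\Delta_U\subset V\times W,
\]
where the diagonal $\Delta_U$ is included only if both varieties are of the first kind. These sets are closed, and they are stable under composition and transposition of relations.

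\emph{The category $\C_K$.} Let $A(V,W)$ be the Grothendieck group of coherent sheaves supported on $\Sigma(V,W)$, tensored with $R$. Kernels are composed by
\[
Q\circ P=p_{13*}(p_{12}^*P\cdot p_{23}^*Q).
\]
To $P\in A(V,W)$ we attach its topological class $\cl(P)\in K^0_{\tp}(V\times W)\otimes R$ and its multiplicity $m(P)\in R$ along $\Delta_U$. If $\Delta_U$ is absent we put $m(P)=0$.

The map $\cl$ respects composition by the Riemann--Roch theorem of Atiyah and Hirzebruch \cite{AH}. Over $U$, composition is the product of $K_0(U)$ and $m$ is the rank. Hence $m(Q\circ P)=m(Q)m(P)$. We define $\mathrm{Hom}(V,W)$ to consist of the pairs $(\cl(P),m(P))$ such that
\begin{equation}\label{e:comm}
\cl(P)\cdot p_1^*\rho_V(\theta)=\cl(P)\cdot p_2^*\rho_W(\theta)
\qquad\text{for all }\theta\in\Theta.
\end{equation}
By the projection formula this condition is stable under composition. Let $\C_K$ be the category obtained by adjoining finite direct sums and images of idempotents.

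\emph{The category $\C_H$.} Here the objects are formal twists $V(j)$, $j\in\Z$. A morphism $V(j)\to W(k)$ is a pair $(\cl(P),m(P))$ coming from
\[
P\in CH_{\dim V+j-k}(\Sigma(V,W))\otimes R.
\]
Now $\cl(P)$ is the class in $H^*(V\times W,R)$. The number $m(P)$ is the coefficient of the closure of $\Delta_U$, and is zero unless both varieties are of the first kind and $j=k$. Composition uses the intersection product with supports \cite[Chapter 8]{Ful}. No condition like \eqref{e:comm} is imposed. Again we adjoin sums and images of idempotents.

To treat the two categories together, put $V(j)=V$ in $\C_K$. Let $\C$ denote either of them and let $G(\C)$ be its Grothendieck group with respect to direct sums. Write $\Lf$ for the operator on $G(\C)$ induced by the twist, and put
\[
\langle r\rangle=1+\Lf+\cdots+\Lf^{r-1},\qquad\langle0\rangle=0.
\]
Then $G(\C)$ is a module over $\Lambda$, where $\Lambda=\Z$ with $\Lf=1$ for $\C_K$, and $\Lambda=\Z[\Lf^{\pm1}]$ for $\C_H$.

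\begin{lemma}\label{l:KS}
$G(\C)$ is a free $\Lambda$-module. Objects with the same class in $G(\C)$ are isomorphic.
\end{lemma}

\begin{proof}
The morphism groups are finite modules over the complete local ring $R$, and idempotents split. So indecomposable objects have local endomorphism rings and the Krull--Schmidt theorem holds. This proves the second assertion, and shows that the indecomposable objects form a $\Z$-basis of $G(\C)$.

In $\C_H$ we have $\mathrm{Hom}(M,M(j))=0$ for $|j|\gg0$, for dimension reasons. An isomorphism $M\cong M(j)$ with $j\ne0$ can be iterated, so it forces $M=0$. Thus the twist permutes the basis freely.
\end{proof}

\begin{lemma}\label{l:blow}
Let $S\subset\partial V$ be smooth of codimension $c\ge1$ in $V$, and regard it as a variety of the second kind. Let $N$ be a vector bundle of rank $r$ on $S$. Then in $G(\C)$
\[
[\mathbb P_S(N)]=\langle r\rangle[S],\qquad
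[\mathrm{Bl}_SV]=[V]+(\langle c\rangle-1)[S].
\]
Here $\mathrm{Bl}_SV$ is of the same kind as $V$, and the blow-up is assumed admissible if $V$ is a model.
\end{lemma}

\begin{proof}
The projective bundle and blow-up decompositions are given by mutually inverse matrices of correspondences. See \cite{Man} for Chow groups and \cite{Orl} for $K$-theory. Their entries are built from pull-backs and push-forwards along morphisms over $V$, and from multiplication by algebraic classes. In $K$-theory the inverse is obtained from the adjoint functors by inverting a unitriangular matrix, so it too has this form.

All the entries are therefore supported on fiber products over $V$. These lie in the sets $\Sigma$ because $S\subset\partial V$. The two pull-backs of a class on $V$ agree on such a fiber product, which gives \eqref{e:comm}. Finally, over $U$ the entries between $V$ and $\mathrm{Bl}_SV$ are the identity and the others vanish. So the matrices remain inverse when $m$ is recorded.
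\end{proof}

\subsection{Change of variable}

For a model $V$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=V$. For $I\ne\emptyset$ we regard $D_I$ as the sum of its components, each of the second kind. In $G(\C)\otimes_\Lambda\mathrm{Frac}(\Lambda)$ define
\[
\sigma(V)=\sum_Ic_I[D_I],\qquad
c_I=\prod_{i\in I}c_i,\qquad
c_i=\frac1{\langle A_i\rangle}-1.
\]

\begin{lemma}\label{l:sigma}
If $V'\to V$ is an admissible blow-up, then $\sigma(V')=\sigma(V)$.
\end{lemma}

\begin{proof}
Let the center $S$ have codimension $c\ge2$. Let $I_0$ index the components of $D$ which contain $S$. The new divisor $D'_0$ has
\[
A_0=c-|I_0|+\sum_{i\in I_0}A_i,
\]
while the proper transforms $D'_i$ keep their numbers $A_i$.

Take $I\subset I_0$ and a set $J$ of old indices disjoint from $I_0$. Then $S_J=S\cap D_J$ has codimension $c-|I|$ in $D_{I\cup J}$. The stratum $D'_{I\cup J}$ is the blow-up of $D_{I\cup J}$ along $S_J$, and $D'_0$ cuts out its exceptional divisor. Lemma~\ref{l:blow} gives
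\begin{align*}
[D'_{I\cup J}]&=[D_{I\cup J}]+(\langle c-|I|\rangle-1)[S_J],\\
[D'_{\{0\}\cup I\cup J}]&=\langle c-|I|\rangle[S_J].
\end{align*}
These formulas also hold when $c=|I|$. In that case $S_J$ is a union of components of $D_{I\cup J}$, and these components disappear. Summing, we get
\[
\sigma(V')-\sigma(V)=
\Big(\sum_Jc_J[S_J]\Big)
\sum_{I\subset I_0}c_I\Big(\frac{\langle c-|I|\rangle}{\langle A_0\rangle}-1\Big).
\]

It remains to show that the last sum vanishes. We may treat $\Lf$ as a variable, since none of the denominators vanishes at $\Lf=1$. We have $1+c_i=1/\langle A_i\rangle$ and $\Lf+c_i=\Lf^{A_i}/\langle A_i\rangle$. Therefore
\begin{align*}
(\Lf-1)\sum_{I\subset I_0}c_I\langle c-|I|\rangle
&=\Lf^{c-|I_0|}\prod_{i\in I_0}(\Lf+c_i)-\prod_{i\in I_0}(1+c_i)\\
&=(\Lf^{A_0}-1)\sum_{I\subset I_0}c_I,
\end{align*}
which is the required identity.
\end{proof}

\begin{proposition}\label{p:iso}
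$X$ and $X'$ are isomorphic in $\C_K$ and in $\C_H$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:chain} and Lemma~\ref{l:sigma}, $[X]=\sigma(X)=\sigma(X')=[X']$ over $\mathrm{Frac}(\Lambda)$. Now apply Lemma~\ref{l:KS}.
\end{proof}

\section{Invariance of the pairings}\label{s:pair}

\subsection{Adjoint kernels}

From now on $V$ and $W$ denote $X$ or $X'$. For a kernel $P\in A(V,W)$ put
\[
P^\dagger=(-1)^n\,{}^t\big(P^\vee\cdot p_1^*\omega_V\big)\in A(W,V),
\]
where $P^\vee$ is the derived dual on $V\times W$ and ${}^t$ exchanges the factors. This is the class of the right adjoint kernel, extended $R$-linearly.

\begin{lemma}\label{l:adj}
The operation $\dagger$ is well defined on morphisms of $\C_K$ between $X$ and $X'$, including endomorphisms. It satisfies
\[
(Q\circ P)^\dagger=P^\dagger\circ Q^\dagger,\qquad
P^{\dagger\dagger}=P,\qquad
m(P^\dagger)=m(P),
\]
and $\chi(Pa,b)=\chi(a,P^\dagger b)$ for all topological classes $a$, $b$.
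\end{lemma}

\begin{proof}
Duality preserves supports and corresponds under $\cl$ to complex conjugation. Over $U$ we have
\[
(\Delta_*M)^\vee=\Delta_*(M^\vee\otimes\omega^{-1})[-n]
\]
for a perfect complex $M$, so $m(P^\dagger)=m(P)$. Since $\Theta$ is stable under duals, $P^\dagger$ satisfies \eqref{e:comm} whenever $P$ does. Thus $\dagger$ is well defined.

Let $\pi:V\times B\to B$ be a projection. Then
\begin{equation}\label{e:dual}
(\pi_*u)^\vee=(-1)^n\pi_*(u^\vee\cdot\omega_V).
\end{equation}
For algebraic classes this is Serre duality. It holds in topological $K$-theory, for any compact manifold $B$, because conjugating the Thom class of a complex vector bundle multiplies it by $(-1)^{\mathrm{rank}}$ and by the corresponding determinant line bundle.

Apply \eqref{e:dual} to the middle factor of a convolution to get the rule for $Q\circ P$. Apply it to $Pa=p_{2*}(P\cdot p_1^*a)$ and use the projection formula to get $\chi(Pa,b)=\chi(a,P^\dagger b)$. Odd classes are covered by regarding $K^{-1}_{\tp}(V)$ as a summand of $K^0_{\tp}(V\times S^1)$.

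Finally,
\[
P^{\dagger\dagger}=P\cdot p_1^*\omega_V^{-1}\cdot p_2^*\omega_W.
\]
This equals $P$ in $\C_K$ by \eqref{e:comm}, applied to $\theta=(\omega_X,\omega_{X'})$.
\end{proof}

In $\C_H$ let $P^\dagger$ be the transpose. It has the same properties, with the Poincar\'e pairing in place of $\chi$.

\subsection{Square roots and norms}

\begin{lemma}\label{l:root}
Let $\mathscr E$ be an $R$-algebra, finite as an $R$-module. Let $a$ be a unit of $\mathscr E$ and put $B=R[a]\subset\mathscr E$.
\begin{itemize}
\item[(i)] If $R=W(\overline{\mathbb F}_p)$ and $p$ is odd, then $a=b^2$ for a unit $b\in B$.
\item[(ii)] If $R=\Z_p$ and $E$ is an \'etale quadratic $\Z_p$-algebra, then $a=\bar bb$ for a unit $b\in B\otimes E$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $a^{-1}$ is integral over $R$, so it lies in $B$. The commutative ring $B$ is a finite product of complete local rings. Their residue fields are $\overline{\mathbb F}_p$ in case (i) and are finite in case (ii).

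In case (i) the equation $b^2=a$ is \'etale over $B$ and is solvable in each residue field. In case (ii) the equation $\bar bb=a$ is smooth over $B$. It is solvable in each residue field because the norm of an \'etale quadratic algebra over a finite field is surjective on units. In both cases the solutions lift by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:K} and~\ref{t:H}]
Let $\C$ be $\C_K$ or $\C_H$, with $R=W(\overline{\mathbb F}_p)$. Choose an isomorphism $P:X\to X'$ by Proposition~\ref{p:iso}. By Lemma~\ref{l:adj}, $a=P^\dagger P$ is a self-adjoint unit of $\mathrm{End}_{\C}(X)$.

Let $b$ be the square root given by Lemma~\ref{l:root}(i). It is a polynomial in $a$, so it is self-adjoint. The isomorphism $\F=Pb^{-1}$ therefore satisfies
\[
\F^\dagger\F=b^{-1}ab^{-1}=1.
\]
Hence $\F^\dagger=\F^{-1}$ and $\F$ preserves the pairing. Also $m(\F)^2=1$, so after a change of sign we have $m(\F)=1$.

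Choose an algebraic representative of $\F$ supported on
\[
\Sigma(X,X')=\bar\Gamma_f\cup(Z\times Z').
\]
Its multiplicity along $\bar\Gamma_f$ is one. In $\C_H$ it is the cycle $T$ of Theorem~\ref{t:H}. In $\C_K$ it satisfies (i) of Theorem~\ref{t:K} by d\'evissage, and it satisfies (iii) by \eqref{e:comm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:herm}]
Take $R=\Z_p$ and an isomorphism $P:X\to X'$ in $\C_K$. By Lemma~\ref{l:root}(ii), write $a=P^\dagger P=\bar bb$ with $b\in\Z_p[a]\otimes E$. Extend $\dagger$ conjugate-linearly to coefficients in $E$. It is then the adjoint for the sesquilinear pairing, and $b^\dagger=\bar b$. So $\F=Pb^{-1}$ is invertible and
\[
\F^\dagger\F=\bar b^{-1}ab^{-1}=1.
\]

For odd $p$ the algebra $E=\Z_p[i]/(i^2+1)$ is \'etale. We have $K(X)\otimes E=K(X)^{\oplus2}\otimes\Z_p$, and the real part of the sesquilinear pairing is $\chi\oplus\chi$. This gives the last assertion.
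\end{proof}

\subsection{Numerical Grothendieck groups}

Let $N(X)$ be the quotient of $K_0(X)$ by the radical of $\chi$. The left and right radicals agree by Serre duality.

\begin{corollary}
Let $X$ and $X'$ be $K$-equivalent, and let $M$ and $M'$ be Gram matrices of $\chi$ on $N(X)$ and $N(X')$.
\begin{itemize}
\item[(i)] For every odd prime $p$, the matrices $M$ and $M'$ are congruent over $W(\overline{\mathbb F}_p)$.
\item[(ii)] For all integers $s,t$, the matrices $sM+t\,{}^tM$ and $sM'+t\,{}^tM'$ have the same Smith normal form.
\end{itemize}
\end{corollary}

\begin{proof}
The kernels constructed above and their inverses are algebraic. They therefore preserve the span of the algebraic classes, and also its radical. So (i) follows from Theorem~\ref{t:K}.

For every prime $p$, Theorem~\ref{t:herm} gives an invertible matrix $g$ over $E$ with $M={}^t\bar gM'g$. Conjugating and transposing gives ${}^tM={}^t\bar g\,{}^tM'g$. Hence the two matrices in (ii) have isomorphic cokernels over $E$. Since $E$ is unramified over $\Z_p$, they have the same elementary divisors at $p$.
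\end{proof}

\begin{remark}
Topological equivalence is needed only to make the morphism groups finite over $R$, which is used in Lemmas~\ref{l:KS} and~\ref{l:root}. No such finiteness is available for Chow groups. The exclusion of $p=2$ and the extension of the residue field are needed only for the square root in Lemma~\ref{l:root}(i). We do not know whether either can be avoided for birational Calabi--Yau manifolds.
\end{remark}

\end{document}
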